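\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\lip}{\mathrm{Lip}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\textbf{A splitting theorem for capillary graphs\\ without parabolicity or Killing fields}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a theorem of Cheeger--Gromoll type for capillary minimal graphs over an open subset $\Omega$ of a complete manifold $M$ with non-negative Ricci curvature. If $\Omega$ is disconnected or misses a horoball, then $M$ carries a non-constant harmonic function of linear growth. If in addition $M$ has at most cubic volume growth, or non-negative sectional curvature, then $M$ splits and the graph is totally geodesic. No parabolicity, Killing field or stability is assumed. We also determine exactly the manifolds $N$ with $\Ric\ge0$ for which all capillary graphs over Lipschitz epigraphs of $\R\times N$ split: they are those on which harmonic functions of linear growth are affine. The same condition gives rigidity for CMC graphs over Lipschitz slabs. Finally, we verify the Berestycki--Caffarelli--Nirenberg conjecture for bounded minimal graphs over domains of $\R^3$.
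\end{abstract}

\tableofcontents

\section{Introduction}

In the absence of gravity, a liquid resting on a plate is bounded by a hypersurface of constant mean curvature (CMC) that meets the plate at a fixed angle, \cite{finn}. Suppose that the plate is a complete, connected Riemannian manifold $M$ of dimension $m\ge2$, and that the hypersurface is the graph of $u\in C^2(\overline\Omega)$. Here and below, $\Omega\subset M$ is an open set with smooth, non-empty boundary and exterior unit normal $\bar\eta$. Writing
\[
\T(\xi)=\frac{\xi}{\sqrt{1+|\xi|^2}},
\]
one arrives at the overdetermined problem
\begin{equation}\label{cmc}
\begin{cases}
\diver\T(Du)=H & \text{on }\Omega,\\
u,\ \partial_{\bar\eta}u\ \text{ locally constant} & \text{on }\partial\Omega,\\
\inf_\Omega u>-\infty,
\end{cases}
\end{equation}
with $H\in\R$. The basic case is that of a \emph{capillary minimal graph} with contact angle $\gamma\in(0,\pi/2)$:
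\begin{equation}\label{P}
\begin{cases}
\diver\T(Du)=0,\quad u>0 & \text{on }\Omega,\\
u=0,\quad \partial_{\bar\eta}u=-c & \text{on }\partial\Omega,
\end{cases}
\qquad c=\tan\gamma .
\end{equation}

\begin{example}[\textbf{Standard solutions}]
Let $M=\R\times N$, with coordinate $\tau$ on the first factor. A solution of \eqref{cmc} on $I\times N$, $I$ an interval, is called \emph{standard} if it is a monotone function of $\tau$ alone. For \eqref{P}, this means that $\Omega=\{\tau>0\}$ and $u=c\tau$, up to an isometry of $\R$.
\end{example}

G.~Colombo, L.~Mari and M.~Rigoli \cite{cmr} proved that, when $\Ric\ge0$, a non-constant solution of \eqref{cmc} forces $\Omega$ and $u$ to split. They work under two main hypotheses: $\overline\Omega$ is parabolic, and it carries a bounded Killing field transversal to $\partial\Omega$. The first essentially limits the result to quadratic volume growth. The second supplies in advance a direction in which $u$ is monotone. The theorem of J.~Cheeger and D.~Gromoll \cite{cg}, which served as their model, needs nothing of either kind.

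We show that, for \eqref{P}, these hypotheses can be traded for a condition on the topology or the position of $\Omega$. The possible obstruction to splitting turns out to be linear.

\begin{definition}
A function $\ell$ is \emph{affine} if $D^2\ell\equiv0$. A complete manifold with $\Ric\ge0$ has \emph{property $(\mathcal L)$} if every harmonic function with at most linear growth is affine.
\end{definition}

\begin{example}\label{ex_L}
By \cite{cy}, such functions have bounded gradient. Bochner's formula then shows that parabolic manifolds have $(\mathcal L)$. So do all manifolds with non-negative sectional curvature, see \cite{kasue2,ccm}. If $N$ has $(\mathcal L)$ then so does $\R\times N$, because $\partial_\tau\ell$ is bounded and harmonic, hence constant. On the other hand, A.~Kasue and T.~Washio \cite{kw} found manifolds with $\Ric\geq0$ on which $(\mathcal L)$ fails.
\end{example}

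A \emph{horoball} is a set $\bigcup_{t>0}B_t(\alpha(t))$, where $\alpha$ is a unit speed ray. Hereafter, $r$ is the distance from a fixed origin $o$, and $B_R=B_R(o)$.

\begin{theorem}[\textbf{Splitting}]\label{teo_main}
Let $M$ be complete with $\Ric\ge0$, and let $u$ solve \eqref{P} on $\Omega\subset M$. Assume that
\[
\Omega\ \text{ is disjoint from a horoball,}\qquad\text{or}\qquad\Omega\ \text{ is disconnected.}
\]
Then, for each component $\Omega'$ of $\Omega$, there is a harmonic function $\ell$ on $M$ with
\[
\sup_M|D\ell|=c,\qquad u\,1_{\Omega'}=\ell_++o(r)\quad\text{as }r\to\infty .
\]
Suppose, in addition, that one of the following holds:
\begin{itemize}
\item[(a)] $|B_R|=O(R^3)$, as is always the case if $m\le3$;
\item[(b)] $M$ has $(\mathcal L)$, as is always the case if the sectional curvature is non-negative.
\end{itemize}
Then $M=\R\times N$ isometrically, and either $\Omega=\{\tau>0\}$ and $u=c\tau$, or $\Omega=\{|\tau|>a\}$ and $u=c(|\tau|-a)$ for some $a>0$.
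\end{theorem}

\begin{remark}
Nothing is assumed about the geometry of $\partial\Omega$ at infinity. Even without (a) or (b), the existence of $\ell$ and \cite{ccm} imply that every tangent cone of $M$ at infinity splits off a line.
\end{remark}

\subsubsection*{Domains in a product}

When a line is already present, we need no condition on the other factor beyond $\Ric\geq 0$.

\begin{theorem}[\textbf{Half-space theorem}]\label{teo_half}
Let $N$ be complete with $\Ric\ge0$, and let $u$ solve \eqref{P} on $\Omega\subset\R\times N$. If
\[
\tau\ge-o(r)\qquad\text{on }\Omega,\ \text{ as }r\to\infty,
\]
then $\Omega=\{\tau>a\}$ and $u=c(\tau-a)$ for some $a\in\R$.
\end{theorem}

In \cite{cmr}, Lipschitz epigraphs and slabs in $\R\times N$ are classified under the restriction $|B_R^N|=O(R\log R)$, relaxed to $O(R^2\log R)$ for bounded slabs. The next result identifies the correct hypothesis.

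\begin{theorem}[\textbf{Epigraphs and slabs}]\label{teo_epi}
Let $N$ be complete with $\Ric\ge0$, let $\varphi_1,\varphi_2\in C^\infty(N)$, and let $u$ solve \eqref{cmc} on $\Omega\subset\R\times N$. Consider the following two cases.
\begin{itemize}
\item[(E)] $\Omega=\{\tau>\varphi_1\}$, with $\varphi_1\ge-L(1+r)$ for some $L>0$. On $\partial\Omega$, $u=0$ and $\partial_{\bar\eta}u=c_1\ne0$.
\item[(S)] $\Omega=\{\varphi_1<\tau<\varphi_2\}$, with $\varphi_1<\varphi_2$ globally Lipschitz. On $\{\tau=\varphi_1\}$, $u=0$ and $\partial_{\bar\eta}u=c_1<0$. On $\{\tau=\varphi_2\}$, $u=y_0>0$ and $\partial_{\bar\eta}u=c_2>0$.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] In both cases, $\varphi_1$ is globally Lipschitz and $\varphi_1=\ell+o(r)$ for a harmonic function $\ell$ on $N$. If $\ell$ is affine, then $u$ is standard and depends only on $\tau-\ell$. In particular, $u$ is standard whenever $N$ has $(\mathcal L)$.
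\item[(ii)] If $N$ does not have $(\mathcal L)$, then for every $\gamma\in(0,\pi/2)$ some globally Lipschitz epigraph in $\R\times N$ supports a non-standard solution of \eqref{P}.
\end{itemize}
\end{theorem}

\begin{remark}
The volume conditions in \cite{cmr} make $N$ parabolic. Thus (i) contains the rigidity of epigraphs and slabs proved there, except for slabs with $c_1c_2=0$, which we do not treat.
\end{remark}

\subsubsection*{Bounded solutions}

H.~Berestycki, L.~Caffarelli and L.~Nirenberg \cite{bcn} considered domains of $\R^m$ with connected complement that support a bounded positive solution of a semilinear overdetermined problem. They conjectured that these are half-spaces, balls, cylinders, or complements of such sets. The corresponding question for \eqref{cmc} is raised in \cite{cmr}. For the Laplace equation the conjecture fails in every dimension $m\ge4$, \cite{mww}. We add a short proof that its analogue for \eqref{P} holds in dimension three.

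\begin{theorem}\label{teo_bcn}
Let $\Omega\subset\R^3$ be connected, with connected complement. If $\Omega$ supports a bounded solution of \eqref{P}, then it is the exterior of a ball and $u$ is radial.
\end{theorem}

\subsubsection*{Related work and ideas of the proofs}

For semilinear problems, splitting theorems under $\Ric\ge0$ with a Killing field were obtained in \cite{fmv}. In Euclidean space, N.~Edelen, C.~Li and J.~Zhu \cite{elz} proved that capillary minimal graphs of bounded slope over a half-space orthogonal to the plate are flat. This is the closest precedent of Theorem \ref{teo_epi} in case (E). Their proof rests on the Euclidean monotonicity formula and on tangent cones at infinity. For entire minimal graphs over manifolds with $\Ric\ge0$, see \cite{cgmr} for linear growth and \cite{ding} for sublinear growth.

Our arguments use the global gradient estimate of \cite{cmr} in two ways.

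First, the estimate makes $M\setminus\Omega$ mean convex, a fact known for the Bernoulli problem from \cite{cjk}. Consequently $u$, continued by $-c\dist(\cdot,\Omega)$, is a subsolution on the whole of $M$. It can then replace one or both of the Busemann functions in \cite{cg}. The sum of the two functions need not attain its supremum, so we use the weak Harnack inequality in place of the strong maximum principle.

Second, the estimate shows that differences of translates of $u$ satisfy a Neumann inequality on $\partial\Omega$. We prove that every domain supporting a solution of \eqref{P} inherits a mean value inequality for such functions. This improves monotonicity at large scales to monotonicity at all scales, in the spirit of Caffarelli's $\eps$-monotonicity \cite{caff}, but with no barriers.

We also borrow the logarithmic test function of Bombieri, De Giorgi and Miranda \cite{bdm}, and Campanato's comparison with harmonic functions at dyadic scales.

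\begin{remark}
We do not settle the case of epigraphs with no growth restriction. By \cite{elz}, in $\R^m$ these are half-spaces if $m\le k_*$, where $k_*$ is the least dimension of a singular minimizing capillary cone. The expected value $k_*=7$ is known for $\gamma$ near $\pi/2$ \cite{cel}, and for the Bernoulli problem \cite{oai}. For general angles it is open, see \cite{elz,ptv}. Nor do we prove that the exponent in (a) is optimal.
\end{remark}

\section{Preliminaries}

If $|\xi|,|\xi'|\le\Lambda$, integrating $\T'$ along a segment gives
\begin{equation}\label{lin}
\T(\xi)-\T(\xi')=A(\xi-\xi'),\qquad A\ \text{symmetric},\qquad(1+\Lambda^2)^{-3/2}\le A\le1 .
\end{equation}
An \emph{elliptic operator} will be one of the form $\diver(AD\,\cdot\,)$, with $A$ measurable and symmetric, and with eigenvalues between two positive constants. Sub- and supersolutions are locally Lipschitz and are meant in the weak sense. Constants $C$ never depend on the radii involved. A radius is \emph{dyadic} if it equals $2^j$ for an integer $j\ge0$, and all sums over radii run over dyadic values.

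Throughout this section, $X$ is complete, with $\Ric\ge0$ and $\dim X\le m$.

\subsection{Linear estimates}

The manifold $X$ is volume doubling. It supports the $L^1$-Poincar\'e inequality on balls, and the Sobolev inequality
\begin{equation}\label{sob}
\Big(\fint_{B_R}|\phi|^{\frac m{m-1}}\Big)^{\frac{m-1}m}\le C\fint_{B_R}\big(R|D\phi|+|\phi|\big)\qquad\forall\,\phi\in\lip_c(B_R).
\end{equation}
Moser's iteration therefore applies, see \cite{sc1,sc2} and \cite[Ch.~8]{gt}. It gives $q\in(1,2)$ such that, for subsolutions $w\ge0$ on $B_{2R}$ and supersolutions $\zeta\ge0$ on $B_{4R}$,
\begin{equation}\label{moser}
\sup_{B_R}w\le C\fint_{B_{2R}}w,\qquad\qquad\Big(\fint_{B_{2R}}\zeta^q\Big)^{1/q}\le C\inf_{B_R}\zeta .
\end{equation}
We also use the gradient estimate (\cite{cy,jiang})
\begin{equation}\label{poisson}
\sup_{B_R}|D\Psi|\le C\sup_{B_{3R/2}}\big(R^{-1}|\Psi|+R|\Delta\Psi|\big).
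\end{equation}
These constants depend only on $m$ and on the ellipticity.

\begin{lemma}\label{lem_wh}
Let $\mathsf L$ be an elliptic operator.
\begin{itemize}
\item[(i)] If $\zeta\ge0$ and $\mathsf L\zeta=-\mu\le0$ on $B_{4R}$, then
\[
\fint_{B_R}\big(\zeta+R|D\zeta|\big)+R^2\frac{\mu(B_R)}{|B_R|}\le C\inf_{B_R}\zeta .
\]
\item[(ii)] If $\mathsf Lw=\mu\ge0$ on $B_{4R}$, then
\[
\sum_{s\le R}\Big(s\fint_{B_s}|Dw|+s^2\frac{\mu(B_s)}{|B_s|}\Big)\le C\osc_{B_{4R}}w .
\]
\item[(iii)] If $w$ is a bounded subsolution on $X$, then $\fint_{B_R}(\sup_Xw-w)\to0$ as $R\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), we may assume that $\zeta>0$. Testing with $\psi^2\zeta^{1-q}$, where $\psi$ is a cut-off function, we get
\[
\int_{B_{3R/2}}\zeta^{-q}|D\zeta|^2\le CR^{-2}\int_{B_{2R}}\zeta^{2-q}.
\]
By the Cauchy--Schwarz inequality and \eqref{moser}, $R\fint_{B_{3R/2}}|D\zeta|\le C\inf_{B_R}\zeta$. Testing with a cut-off function gives $\mu(B_R)\le CR^{-1}\int_{B_{3R/2}}|D\zeta|$, and (i) follows.

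For (ii), apply (i) to $\sup_{B_{4s}}w-w$. The term of index $s$ is at most $C(\sup_{B_{4s}}w-\sup_{B_s}w)$, and the sum telescopes. For (iii), which for the Laplacian is due to P.~Li \cite{li}, apply (i) to $\sup_Xw-w$.
\end{proof}

\begin{remark}\label{rem_sup}
Let $f_R$ be uniformly Lipschitz functions with $\fint_{B_R}|f_R|=o(R)$. By doubling, $\sup_{B_{R/2}}|f_R|=o(R)$.
\end{remark}

\subsection{Approximation by harmonic functions}

Here $X$ is non-compact. Given a function $\phi$, set
\[
\beta_\phi(R)=\frac1R\inf\Big\{\fint_{B_R}|\phi-h|\ :\ h\text{ harmonic on }B_R\Big\}.
\]

\begin{lemma}\label{lem_camp}
If $\rho\le R$ are dyadic and $h$ is harmonic on $B_R$, then
\begin{equation}\label{camp1}
\inf_{a\in\R}\fint_{B_{\rho/2}}|\phi-h-a|\le C\rho\Big(\sum_{\rho\le s\le R}\beta_\phi(s)+\frac1R\fint_{B_R}|\phi-h|\Big).
\end{equation}
If $\phi$ is globally Lipschitz and $\sum_s\beta_\phi(s)<\infty$, there is a harmonic function $\ell$ on $X$, with bounded gradient, such that $\phi=\ell+o(r)$ and, for dyadic $R$,
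\begin{equation}\label{camp2}
\inf_{a\in\R}\fint_{B_{R/2}}|\phi-\ell-a|\le CR\sum_{s\ge R}\beta_\phi(s).
\end{equation}
\end{lemma}

\begin{proof}
Let $h_s$ realize $\beta_\phi(s)$. It exists by interior compactness for harmonic functions and Fatou's lemma. By \eqref{moser}, \eqref{poisson} and doubling,
\[
\sup_{B_{s/2}}|Dh_{2s}-Dh_s|\le\frac Cs\fint_{B_s}|h_{2s}-h_s|\le C\big(\beta_\phi(s)+\beta_\phi(2s)\big).
\]
Summing, and estimating $Dh-Dh_R$ in the same way, we obtain \eqref{camp1}.

If the series converges, $h_s-h_s(o)$ converges locally uniformly to a harmonic function $\ell$, and $|D\ell-Dh_R|\le C\sum_{s\ge R}\beta_\phi(s)$ on $B_{R/2}$. This gives \eqref{camp2}. Moreover, $|Dh_s|\le Cs^{-1}\fint_{B_s}|h_s-\phi(o)|\le C$ on $B_{s/2}$, so $D\ell$ is bounded. By Remark \ref{rem_sup}, $\phi-\ell=o(r)$.
\end{proof}

\begin{lemma}\label{lem_dual}
Let $\phi$ be Lipschitz and satisfy $\Delta\phi=\diver F+\mu$ on $B_{2R}$, where $F$ is a bounded vector field and $\mu$ is a signed Radon measure. Then, with $C=C(m)$,
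\begin{equation}\label{eps}
\beta_\phi(R)\le C\eps(R),\qquad\eps(R):=\fint_{B_{2R}}|F|+R\,\frac{|\mu|(B_{2R})}{|B_{2R}|}.
\end{equation}
Suppose that these assumptions hold on all of $X$, and that $\omega(R):=\sum_{s\ge R}\eps(s)$ is finite. Let $\ell$ be given by Lemma \ref{lem_camp}. Let $0\le\psi_R\le1$ be supported in $B_{R/2}$, equal to $1$ on $B_{R/4}$, with $|D\psi_R|\le8/R$. Then, for dyadic $R$,
\begin{equation}\label{energy}
\int\psi_R|D\phi-D\ell|^2+\Big|\int\psi_R\big(|D\phi|^2-|D\ell|^2\big)\Big|\le C\omega(R)|B_R| .
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth domain $O$ with $B_{3R/2}\subset O\Subset B_{2R}$. Let $e\in W^{1,2}_0(O)$ solve
\[
\Delta e=\diver\big(D\phi-1_{O\setminus B_R}F\big)=\diver(1_{B_R}F)+\mu .
\]
Then $\phi-e$ is harmonic on $B_R$. Given $\chi\in C_c^\infty(O)$ with $|\chi|\le1$, solve $-\Delta\Psi=\chi$ on $O$ with zero boundary values. If $b$ is a Busemann function, then $\Delta(b-\inf_Ob)^2\ge2$ on $O$, so $|\Psi|\le CR^2$ by comparison. By \eqref{poisson}, $|D\Psi|\le CR$ on $B_R$. Hence
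\[
\int_Oe\chi=\int_{B_R}(F,D\Psi)-\int_O\Psi\,\di\mu\le CR\,\eps(R)|B_R| .
\]
Taking the supremum over $\chi$ proves \eqref{eps}.

Next, let $f=\phi-\ell-a$, with $a$ optimal in \eqref{camp2}. On $B_{R/2}$ we have $|Df|\le C$, $|f|\le CR$ and $\fint|f|\le CR\,\omega(R)$. The bounded fields $Z_\pm=D\phi\pm D\ell-F$ have divergence $\mu$. Therefore
\[
\int\psi_R(Df,D\phi\pm D\ell)=\int\psi_R(Df,F)-\int f\,(D\psi_R,Z_\pm)-\int\psi_Rf\,\di\mu .
\]
Each term on the right has absolute value at most $C\omega(R)|B_R|$.
\end{proof}

\section{Potential theory on capillary domains}

By Schauder theory, solutions of \eqref{cmc} are smooth up to the boundary. We need the following case of the gradient estimate in \cite{cmr}.

\begin{theorem}[\cite{cmr}]\label{teo_grad}
Let $M$ be complete with $\Ric\ge0$. Let $u\in C^2(\overline\Omega)$ be bounded from below and solve $\diver\T(Du)=H$, with $H$ constant. If $u$ is constant on $\partial\Omega$, or if $|\partial\Omega\cap B_R|$ grows at most polynomially, then $\sup_\Omega|Du|=\sup_{\partial\Omega}|Du|$.
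\end{theorem}

For the rest of this section, $\Ric\ge0$ on $M$ and $u$ solves \eqref{P}. Thus
\begin{equation}\label{bound}
|Du|\le c,\quad|\T(Du)|\le\sin\gamma\quad\text{on }\Omega,\qquad\T(Du)=-\sin\gamma\,\bar\eta\quad\text{on }\partial\Omega .
\end{equation}

\subsection{Extension to a global subsolution}

\begin{proposition}\label{prop_ext}
The function
\[
v=\begin{cases}u&\text{on }\Omega,\\-c\dist(\cdot,\Omega)&\text{on }M\setminus\Omega\end{cases}
\]
is $c$-Lipschitz, and $\mu_v:=\diver\T(Dv)$ is a non-negative measure on $M$.
\end{proposition}

\begin{proof}
The Lipschitz bound follows from \eqref{bound}. Near $\partial\Omega$, write $\T(Du)=\lambda n$ with $n=Du/|Du|$. The function $\lambda$ attains its maximum at each point of $\partial\Omega$, where $n$ points into $\Omega$. Hence, on $\partial\Omega$,
\[
\lambda\diver n=-\partial_n\lambda\ge0,
\]
that is, $M\setminus\Omega$ has mean convex boundary. By the Laplacian comparison theorem \cite{kasue1}, $d=\dist(\cdot,\Omega)$ is weakly superharmonic on $M\setminus\overline\Omega$. There $|Dd|=1$ a.e., so $\diver\T(Dv)=-\sin\gamma\,\Delta d\ge0$. Finally, $v$ is smooth on each side of $\partial\Omega$ in a neighbourhood of it, and the two gradients agree on $\partial\Omega$. So $\mu_v$ gives no mass to $\partial\Omega$.
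\end{proof}

\subsection{A mean value inequality up to the boundary}

Let $B$ be an open set. A locally Lipschitz function $z$ on $\overline\Omega\cap B$ is a \emph{Neumann subsolution} of an elliptic operator if
\[
\int_\Omega(ADz,D\phi)\le0\qquad\forall\ 0\le\phi\in\lip_c(\overline\Omega\cap B).
\]
The support of $\phi$ is allowed to meet $\partial\Omega$.

\begin{proposition}\label{prop_mv}
If $z\ge0$ is a Neumann subsolution on $\overline\Omega\cap B_{2R}$, then
\[
\sup_{\overline\Omega\cap B_R}z\le\frac C{|B_R|}\int_{\Omega\cap B_{2R}}z,
\]
where $C$ depends only on $m$ and on the ellipticity.
\end{proposition}

\begin{proof}
For $0\le\phi\in\lip_c(\overline\Omega)$, the divergence theorem and \eqref{bound} give
\[
\sin\gamma\int_{\partial\Omega}\phi=-\int_\Omega(\T(Du),D\phi)\le\sin\gamma\int_\Omega|D\phi| .
\]
So the extension of $\phi$ by zero has total variation at most $2\int_\Omega|D\phi|$. By approximation, \eqref{sob} holds for compactly supported functions of bounded variation. Applying it to $1_\Omega\phi^2$, with $\phi$ supported in $B_{2R}$, we get
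\[
\Big(\frac1{|B_{2R}|}\int_\Omega\phi^{\frac{2m}{m-1}}\Big)^{\frac{m-1}m}\le\frac C{|B_{2R}|}\int_\Omega\big(R^2|D\phi|^2+\phi^2\big).
\]
For $k\ge1$ and $\psi\in\lip_c(B_{2R})$, the function $\psi^2z^k$ is an admissible test function. Hence the usual Caccioppoli inequalities hold with all integrals restricted to $\Omega$. These are the only two ingredients in the proof of the first inequality in \eqref{moser}, which therefore goes through for the measure $1_\Omega\,\di x/|B_{2R}|$.
\end{proof}

\section{Splitting of capillary minimal graphs}

\subsection{The half-space theorem}

\begin{proof}[Proof of Theorem \ref{teo_half}]
Choose the origin $o\in\partial\Omega$, and translate so that $\tau(o)=0$. Write $x^t$ for the translate of $x$ by $t$ in the direction $\partial_\tau$. Let $v$ be as in Proposition \ref{prop_ext}.

\emph{Step 1: $v$ is asymptotic to $c\tau$.} Set $\delta=\delta(R)=\sup_{\Omega\cap B_{3R}}(-\tau)$, so that $0\le\delta=o(R)$. We claim that, for large $R$,
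\[
\zeta:=c(\tau+\delta)-v\ge0\qquad\text{on }B_R .
\]
Let $x=(\tau,x')\in B_R$. If $\tau\ge-\delta$, the claim holds because $(-\delta,x')\notin\Omega$ and $v$ is $c$-Lipschitz. If $\tau<-\delta$, a point of $\overline\Omega$ closest to $x$ lies in $B_{2R}$, so $\dist(x,\Omega)\ge-\delta-\tau$, and the claim holds again.

By \eqref{lin}, $\T(c\,\partial_\tau)-\T(Dv)=AD\zeta$, so $\zeta$ is a supersolution. Since $\zeta(o)=c\delta$, Lemma \ref{lem_wh}(i) and Remark \ref{rem_sup} yield
\begin{equation}\label{flat}
v=c\tau+o(r),\qquad\fint_{B_R}(c-\partial_\tau v)\to0\quad\text{as }R\to\infty .
\end{equation}

\emph{Step 2: differences of translates.} Define
\[
t(R)=\sup\big\{t\ge0\ :\ x^t\notin\Omega\ \text{ for some }x\in\overline\Omega\cap B_R\big\}.
\]
If $x\in\overline\Omega\cap B_R$ and $x^t\notin\Omega$, then $v(x^t)\le0\le v(x)$. So \eqref{flat} gives $t(R)=o(R)$. For $t\ge0$, let
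\[
z_t(x)=ct+v(x)-v(x^t).
\]
As $v$ is $c$-Lipschitz, $z_t$ is non-negative and non-decreasing in $t$.

Suppose that $t(2R)<t\le R$. Then $u_t(x):=u(x^t)$ solves the minimal surface equation on $\overline\Omega\cap B_{2R}$. There, the field $\T(Du)-\T(Du_t)=ADz_t$ is divergence free. By \eqref{bound}, on $\partial\Omega\cap B_{2R}$,
\[
(ADz_t,\bar\eta)=-\sin\gamma-(\T(Du_t),\bar\eta)\le0 .
\]
Thus $z_t$ is a Neumann subsolution. Proposition \ref{prop_mv} and Fubini's theorem give
\begin{equation}\label{zt}
\sup_{\overline\Omega\cap B_R}z_t\le Ct\fint_{B_{3R}}(c-\partial_\tau v)=:c\,t\,\theta(R),
\end{equation}
and $\theta(R)\to0$ by \eqref{flat}.

\emph{Step 3: iteration.} Let $x\in\overline\Omega\cap B_R$ and $s\ge0$ satisfy $x^s\notin\Omega$. Then $s\le t(R)<t$, and so $cs\le z_s(x)\le z_t(x)\le ct\,\theta(R)$. Letting $t\downarrow t(2R)$ we obtain, for all large $R$,
\[
t(R)\le\theta(R)\,t(2R)\le\tfrac14\,t(2R).
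\]
Hence $t(R)\le4^{-j}t(2^jR)\to0$ as $j\to\infty$, that is, $t(R)\equiv0$.

Now \eqref{zt} holds for each fixed $t>0$ and all large $R$, so $z_t\equiv0$ on $\overline\Omega$. Therefore $\partial_\tau u\equiv c$, and \eqref{bound} forces $Du\equiv c\,\partial_\tau$. It follows that the component of $\partial\Omega$ through $o$ is the slice $\{\tau=0\}$. Since $x^t\in\Omega$ for all $x\in\overline\Omega$ and $t>0$, the set $\Omega$ contains $\{\tau>0\}$, and $\overline\Omega$ does not meet $\{\tau<0\}$.
\end{proof}

\subsection{Construction of the splitting}

\begin{proof}[Proof of Theorem \ref{teo_main}]
By the maximum principle, $M$ is non-compact. Let $v$ be the extension of $u|_{\Omega'}$ given by Proposition \ref{prop_ext}.

\emph{Step 1: an opposite subsolution.} We construct a $c$-Lipschitz function $w$ on $M$ with
\begin{equation}\label{w}
\mu_w:=\diver\T(Dw)\ge0,\qquad v+w\le0,\qquad|Dw|=c\ \text{ a.e. on }\Omega' .
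\end{equation}
Suppose that $\Omega$ misses the horoball of a ray $\alpha$. Take $w=cb$, where $b(x)=\lim_{t\to\infty}(t-\dist(x,\alpha(t)))$. Since $|Db|=1$ a.e., $\mu_w=\sin\gamma\,\Delta b\ge0$. From $v(\alpha(t))\le-ct$ and the Lipschitz bound, we get $v\le-cb$.

Suppose instead that $\Omega$ has another component $\Omega''$. Take for $w$ the extension of $u|_{\Omega''}$. On $\Omega'$,
\[
v\le c\dist(\cdot,\partial\Omega')\le c\dist(\cdot,\Omega'')=-w .
\]
The same argument applies on $\Omega''$, and elsewhere both functions are non-positive.

\emph{Step 2: the harmonic function.} Set $\zeta=\sup_M(v+w)-(v+w)$, so that $\inf_M\zeta=0$. As $\T$ is odd, \eqref{lin} gives $\T(Dv)+\T(Dw)=-AD\zeta$. Thus $\diver(AD\zeta)=-\mu_v-\mu_w$, and Lemma \ref{lem_wh}(i) implies
\[
\fint_{B_R}|D\zeta|+R\,\frac{\mu_v(B_R)}{|B_R|}=o(R^{-1}).
\]
We have $|Dv|=c$ a.e. outside $\Omega'$. On $\Omega'$, \eqref{w} gives $c-|Dv|\le|D\zeta|$ a.e. Hence
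\begin{equation}\label{deficit}
\fint_{B_R}\big(c-|Dv|\big)=o(R^{-1}).
\end{equation}
The field $F=Dv-\sqrt{1+c^2}\,\T(Dv)$ satisfies $|F|\le C(c-|Dv|)$, and
\[
\Delta v=\diver F+\sqrt{1+c^2}\,\mu_v .
\]
So Lemmas \ref{lem_camp} and \ref{lem_dual} apply, with $\omega(R)=o(R^{-1})$. They provide a harmonic function $\ell$ with bounded gradient and $v=\ell+o(r)$. In particular, $u1_{\Omega'}=v_+=\ell_++o(r)$. By \eqref{energy} and \eqref{deficit},
\begin{equation}\label{rate}
\frac1{|B_R|}\int\psi_R\big(c^2-|D\ell|^2\big)=o(R^{-1}).
\end{equation}
Bochner's formula gives $\Delta|D\ell|^2\ge2|D^2\ell|^2$. Comparing \eqref{rate} with Lemma \ref{lem_wh}(iii), we find $\sup_M|D\ell|=c$.

\emph{Step 3: splitting.} In case (b), $\ell$ is affine by definition. In case (a), consider the non-negative superharmonic function $c^2-|D\ell|^2$. By \eqref{rate}, its infimum on $B_R$ is $o(R^{-1})$. Lemma \ref{lem_wh}(i) gives
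\[
\int_{B_R}|D^2\ell|^2\le C\,\frac{|B_R|}{R^2}\,o(R^{-1})\to0,
\]
so $\ell$ is affine in this case too.

The parallel field $D\ell$ splits $M$ as $\R\times N$, with $\ell=c\tau$. Since $v>0$ on $\Omega'$, we have $\tau\ge-o(r)$ there. By Theorem \ref{teo_half}, after a translation, $\Omega'=\{\tau>0\}$ and $u=c\tau$ on $\Omega'$. If $\Omega\setminus\Omega'$ is not empty, it lies in $\{\tau<0\}$. Applying Theorem \ref{teo_half} to it, with $-\tau$ in place of $\tau$, we obtain the second alternative.
\end{proof}

\section{Epigraphs and slabs}

In this section $M=\R\times N$, and the origin lies on $\{\tau=0\}$. Balls in $N$ are denoted by $B^N_R$.

\subsection{Uniform monotonicity}

\begin{proposition}\label{prop_mono}
In cases (E) and (S), $|Du|$ is bounded and $\inf_\Omega\partial_\tau u>0$. In case (E), moreover, $u$ solves \eqref{P} with $c=|c_1|$.
\end{proposition}

\begin{proof}
The gradient is bounded by Theorem \ref{teo_grad}. So $g=\partial_\tau u$ is a bounded solution of the elliptic equation $\diver(ADg)=0$, with $A=\T'(Du)$. We claim that
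\begin{equation}\label{minp}
\inf_\Omega g=\inf_{\partial\Omega}g .
\end{equation}
Indeed, for $k<\inf_{\partial\Omega}g$, the function $(k-g)_+$ extended by zero is a bounded subsolution on $M$. It vanishes on $M\setminus\Omega$. For large $R$, this set contains a ball of radius $R/C$ inside $B_R$. By doubling and Lemma \ref{lem_wh}(iii), the function vanishes identically.

In case (S), $g=|c_i|(1+|D\varphi_i|^2)^{-1/2}$ on the two components of $\partial\Omega$, and \eqref{minp} concludes the proof.

In case (E), $\Omega$ contains balls $B$ of any radius $R$. As $|H|\,|B|\le|\partial B|\le m|B|/R$, we get $H=0$. If $c_1>0$, we temporarily replace $u$ by $-u$, which preserves the bound $|Du|\le c$. Then $g>0$ on $\partial\Omega$. By \eqref{minp} and the strong maximum principle, $g>0$ on $\overline\Omega$. In particular, $u>0$ and \eqref{P} holds.

Let $x\in\partial\Omega$, and transport $\bar\eta(x)$ along the vertical line through $x$. By \eqref{bound}, the function $t\mapsto(\T(Du)(x^t),\bar\eta(x))$ on $[0,\infty)$ has a minimum at $t=0$. Hence $(ADg,\bar\eta)\ge0$, that is, $-g$ is a Neumann subsolution. It follows that
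\[
w=\Big(\log\frac c{2g}\Big)_+
\]
is a Neumann subsolution. Testing the inequality for $g$ with $\psi^2/g$, we also get
\begin{equation}\label{log}
\int_{\Omega\cap B_R}|Dw|^2\le CR^{-2}|B_R| .
\end{equation}

Set $W=\sqrt{1+|Du|^2}$, and consider the bounded field
\[
S=(W-\cos\gamma)\,\partial_\tau-g\,\T(Du).
\]
It satisfies $\diver S=\partial_\tau W-(Dg,\T(Du))=0$. On $\partial\Omega$ we have $W=1/\cos\gamma$, so $(S,Du)=g(W^2-1-c^2)/W=0$, and $S$ is tangent to $\partial\Omega$. Where $w>0$ we have $g<c/2$. Since $W\ge\sqrt{1+g^2}$, at such points
\[
(S,\partial_\tau)=W-\frac{g^2}W-\cos\gamma\ge\frac1{\sqrt{1+c^2/4}}-\frac1{\sqrt{1+c^2}}=:\delta_0>0 .
\]
Let $R\ge1$, and let $\psi$ be a cut-off function on $N$, equal to $1$ on $B^N_{2R}$ and supported in $B^N_{3R}$. By the lower bound on $\varphi_1$, the support of $(3R-\tau)_+\psi w$ in $\overline\Omega$ lies in $B_{CR}$. Integrating $S$ against the gradient of this function gives
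\[
\delta_0\int_{\Omega\cap B_{2R}}w\le\int_\Omega(3R-\tau)_+\big[\psi\,(S,Dw)+w\,(S,D\psi)\big].
\]
Here $w\,|(S,D\psi)|\le wg|D\psi|\le C/R$. By \eqref{log} and doubling, the right-hand side is at most $C|B_R|$. Proposition \ref{prop_mv} now shows that $w$ is bounded on $\Omega$, so $\inf_\Omega g>0$.

In particular, $u$ is unbounded from above. As the original function was bounded from below, the case $c_1>0$ does not occur.
\end{proof}

\subsection{Changing the direction of the graph}

Let $I=[0,\infty)$ in case (E), and $I=[0,y_0]$ in case (S). By Proposition \ref{prop_mono}, the relation $u(U(y,x),x)=y$ defines a smooth function $U$ with bounded gradient on $I\times N$. We have $U(0,\cdot)=\varphi_1$, so $\varphi_1$ is globally Lipschitz. The graphs of $u$ and $U$ are the same hypersurface. Set
\[
E=\T(DU),\quad\WW=\sqrt{1+|DU|^2},\quad p=(E,\partial_y),\quad V=DU-U_y\partial_y,\quad\sigma=\sqrt{1+|V|^2}.
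\]
Then $p=(1+|Du|^2)^{-1/2}$, and
\begin{equation}\label{hodo}
\diver E=-H\quad\text{on }I\times N,\qquad p\ \text{ is constant on each component of }\partial I\times N .
\end{equation}
In case (E), the boundary condition $p=\cos\gamma$ reads $U_y=\sigma\cot\gamma$.

Let $A=\T'(DU)$ and $\mathsf L=\diver(AD\,\cdot\,)$. By even reflection, a Neumann subsolution on $I\times N$ becomes a subsolution on $\R\times N$ or on $(\R/2y_0\mathbb Z)\times N$. So \eqref{moser} and Lemma \ref{lem_wh} apply to it. We write $B_R^+$ for balls in $[0,\infty)\times N$ centred at the origin.

\begin{lemma}\label{lem_boch}
We have $\mathsf LU_y=0$. The function $\sigma$ is a Neumann subsolution, and
\[
\mathsf L\sigma\ge\lambda\sigma^{-3}|DV|^2,
\]
where $\lambda>0$ is a lower bound for $A$. For each parallel field $Y$ on $N$, $|V-Y|^2$ is a Neumann subsolution.

These statements are local. They remain true if $\T(\xi)$ is replaced by a smooth field $f(|\xi|)\xi$ with uniformly elliptic differential.
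\end{lemma}

\begin{proof}
The first claim follows by differentiating \eqref{hodo} in $y$. For $V'=V-Y$ we have $\frac12AD|V'|^2=D_{V'}E$. On the boundary, the normal component of this field is $\pm V'(p)=0$. Moreover,
\[
\diver(D_{V'}E)=V'(\diver E)+\mathrm{tr}(DV'\circ DE)+\Ric(V',E).
\]
The first term vanishes. The last is a positive multiple of $\Ric(V,V)\ge0$, because $\Ric(Y,\cdot)=0$. Let $\{e_k\}$ be an orthonormal basis of $TN$, and set $\xi_k=D_{e_k}DU$. Then
\[
\tfrac12\mathsf L|V'|^2\ge\sum_k(A\xi_k,\xi_k)\ge\lambda|DV|^2 .
\]
Finally, take $Y=0$. Since $\sigma D\sigma=\sum_k(V,e_k)\xi_k$, the Cauchy--Schwarz inequality gives
\[
\sigma\mathsf L\sigma=\tfrac12\mathsf L|V|^2-(AD\sigma,D\sigma)\ge\sigma^{-2}\sum_k(A\xi_k,\xi_k).\qedhere
\]
\end{proof}

The next estimate is local, and it serves for both parts of Theorem \ref{teo_epi}.

\begin{proposition}\label{prop_dini}
Let $N$ be non-compact and let $R$ be dyadic. Suppose that $U$ is a smooth solution of the minimal surface equation on $B_{16R}^+$, with $|DU|\le\Lambda$ and with $U_y=\sigma\cot\gamma$ on $\{y=0\}$. Then $\varphi=U(0,\cdot)$ satisfies
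\[
\sum_{s\le R}\Big(\beta_\varphi(s)+s\fint_{B_{4s}^+}|DU_y|\Big)\le C(m,\gamma,\Lambda)\Big(\osc_{B_{16R}^+}U_y+\osc_{B_{16R}^+}\sigma\Big).
\]
\end{proposition}

\begin{proof}
Set $w_0=\sigma\cot\gamma$, and
\[
w_1=\max\{w_0,U_y\},\qquad w_2=\max\{w_0,2w_0-U_y\}.
\]
For $\delta>0$, the function $\max\{w_0,U_y-\delta\}$ is a subsolution in the interior and equals $w_0$ near $\{y=0\}$. So it is a Neumann subsolution. Letting $\delta\to0$, the same holds for $w_1$, and likewise for $w_2$. Since $U_y=w_0+w_1-w_2$, Lemma \ref{lem_wh}(ii) bounds the sum over $s\le R$ of
\[
\kappa(s):=s\fint_{B^+_{4s}}\big(|DU_y|+|D\sigma|\big)
\]
by the right-hand side of the statement. It remains to show that $\beta_\varphi(s)\le C\kappa(s)$.

The equation reads $\Delta_NU=-U_{yy}+(DU,D\WW)/\WW$, and $\WW^2=U_y^2+\sigma^2$. Thus $|\Delta_NU|\le C(|DU_y|+|D\sigma|)$. The average $\phi_s=s^{-1}\int_0^sU(y,\cdot)\,\di y$ therefore satisfies
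\[
s\fint_{B^N_{2s}}|\Delta\phi_s|\le C\kappa(s),\qquad\fint_{B_s^N}|D\phi_s-D\varphi|\le\fint_{B_s^N}\int_0^s|DU_y|\,\di y\le C\kappa(s).
\]
We conclude by applying \eqref{eps} to $\phi_s$, and the Poincar\'e inequality to $\phi_s-\varphi$.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{teo_epi}(i)]
\emph{Case (E).} If $N$ is compact, take $\ell=0$. Otherwise, Proposition \ref{prop_dini} gives $\sum_s\beta_{\varphi_1}(s)<\infty$, and Lemma \ref{lem_camp} gives $\varphi_1=\ell+o(r)$. If $\ell$ is affine, the function
\[
\tau'=\frac{\tau-\ell}{\sqrt{1+|D\ell|^2}}
\]
has parallel unit gradient, so it defines a new splitting $M=\R\times N'$. On $\Omega$ we have $\tau'\ge-o(r)$, and Theorem \ref{teo_half} applies.

\emph{Case (S).} If $N$ is compact, Lemma \ref{lem_boch} and the maximum principle give $DV=0$. Then $V=0$, since $V$ is a gradient on each slice, and we take $\ell=0$.

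Let $N$ be non-compact. Define on $N$
\[
J=\int_I|DV|\,\di y,\qquad\bar\sigma=\fint_I\sigma\,\di y,\qquad Z=\int_I\frac V\WW\,\di y .
\]
Lemma \ref{lem_wh}(ii), applied to the bounded subsolution $\sigma$, gives
\begin{equation}\label{slab}
\fint_{B_R^N}J^2\le\frac C{R^2},\qquad\sum_ss\fint_{B_s^N}|D\bar\sigma|<\infty .
\end{equation}
Write the equation in \eqref{hodo} as
\begin{equation}\label{py}
\partial_yp=-H-\diver_N(V/\WW).
\end{equation}
Integrating over $I$, we see that $\diver Z$ is constant. Since $Z$ is bounded and $|\partial B_R^N|/|B_R^N|\to0$, this constant is zero.

As $|\diver_N(V/\WW)|\le C|DV|$, \eqref{py} also gives $|p-p_1+Hy|\le CJ$, where $p_1$ is the value of $p$ on $\{y=0\}$. Furthermore, $|V-D\varphi_1|\le J$ and $|\sigma-\bar\sigma|\le J$. By Proposition \ref{prop_mono}, $p$ ranges in a compact subinterval of $(0,1)$. Let $G$ be a positive, bounded Lipschitz function on $\R$ that equals $\sqrt{1-p^2}$ on this subinterval. Then $1/\WW=G(p)/\sigma$, and therefore
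\[
F:=D\varphi_1-a_0^{-1}\bar\sigma Z\quad\text{satisfies}\quad|F|\le CJ,\qquad\text{where }\ a_0=\int_IG(p_1-Hy)\,\di y>0 .
\]
The field $F$ is bounded, and
\[
\Delta\varphi_1=\diver F+a_0^{-1}(Z,D\bar\sigma).
\]
By \eqref{slab}, the quantities $\eps(s)$ in Lemma \ref{lem_dual} are summable. So $\varphi_1=\ell+o(r)$ with $\ell$ harmonic. From \eqref{energy} and \eqref{slab},
\[
\fint_{I\times B_R^N}|V-D\ell|^2\to0\qquad\text{as }R\to\infty .
\]
If $\ell$ is affine, $|V-D\ell|^2$ is a bounded Neumann subsolution, so it vanishes by Lemma \ref{lem_wh}(iii). Hence $U-\ell$ depends only on $y$. Equivalently, $u$ depends only on $\tau-\ell$.
\end{proof}

\subsection{Non-standard solutions}

\begin{proof}[Proof of Theorem \ref{teo_epi}(ii)]
Let $\ell$ be a non-affine harmonic function on $N$ with $|D\ell|\le1$. In particular, $N$ is non-compact. Fix a dyadic $\rho$ such that $D^2\ell\not\equiv0$ on $B^N_{\rho/2}$. Affine functions form a finite-dimensional space, so
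\[
\kappa_0:=\inf\Big\{\fint_{B^N_{\rho/2}}|\ell-\ell'|\ :\ \ell'\text{ affine on }N\Big\}>0 .
\]
Set $\Lambda=\cot\gamma+2$. Choose a smooth field $\widetilde\T(\xi)=f(|\xi|)\xi$, with uniformly elliptic differential, that equals $\T(\xi)$ for $|\xi|\le\Lambda$. It is the gradient of a uniformly convex function $\Phi$. For small $\eps>0$, let
\[
U_0=y\cot\gamma+\eps\ell .
\]
Given a dyadic $R\ge\rho$, let $U$ minimize
\[
\int_{B_{64R}^+}\big(\Phi(DU)-U_y\cos\gamma\big)
\]
among the $W^{1,2}$ functions that agree with $U_0$ on the spherical part of the boundary. By standard regularity theory \cite{lu}, $U$ is smooth up to the flat part. It solves $\diver\widetilde\T(DU)=0$, with $(\widetilde\T(DU),\partial_y)=\cos\gamma$ on $\{y=0\}$. In what follows, constants depend only on $m$ and $\gamma$.

We have $\widetilde\T(DU_0)=\cos\gamma\,\partial_y+\eps\sin\gamma\,D\ell+O(\eps^2)$. The field $D\ell$ is divergence free and tangent to $\{y=0\}$. Testing the equation with $U-U_0$ therefore gives
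\begin{equation}\label{small}
\fint_{B_{64R}^+}|DU-DU_0|^2\le C\eps^4 .
\end{equation}
By Lemma \ref{lem_boch} and \eqref{moser}, $|V|^2\le C\eps^2$ on $B^+_{32R}$.

The map $t\mapsto(\widetilde\T(t\partial_y+V),\partial_y)$ is strictly increasing. So, for small $\eps$, the boundary condition on $B^+_{32R}$ forces $U_y=\sigma\cot\gamma=\cot\gamma+O(\eps^2)$. For a suitable $C$, the function $\max\{|U_y-\cot\gamma|,C\eps^2\}$ is then constant near $\{y=0\}$, and it is a Neumann subsolution. By \eqref{moser} and \eqref{small},
\begin{equation}\label{small2}
|U_y-\cot\gamma|+|V|^2\le C\eps^2\qquad\text{on }B^+_{16R}.
\end{equation}
For small $\eps$ we get $|DU|\le\Lambda$ there, so $U$ solves the original equation. Proposition \ref{prop_dini} applies to $\varphi=U(0,\cdot)$, with right-hand side at most $C\eps^2$. Its bound on $DU_y$, together with \eqref{small} and the Poincar\'e inequality, also gives
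\[
\inf_{a\in\R}\frac1R\fint_{B_R^N}|\varphi-\eps\ell-a|\le C\fint_{B_{4R}^+}\big(|DU-DU_0|+R|DU_y|\big)\le C\eps^2 .
\]
From \eqref{camp1} we deduce
\begin{equation}\label{nondeg}
\inf_{a\in\R}\fint_{B^N_{\rho/2}}|\varphi-\eps\ell-a|\le C\rho\,\eps^2 .
\end{equation}

Fix $\eps$ so small that $C\rho\,\eps<\kappa_0$, and that \eqref{small2} implies $U_y\ge\frac12\cot\gamma$. This choice does not depend on $R$. By \eqref{small2} and local elliptic estimates, a subsequence of the functions $U-U(o)$ converges smoothly on compact sets as $R\to\infty$. The limit $U_\infty$ is a minimal graph on $[0,\infty)\times N$ with $p=\cos\gamma$ on the boundary, and it satisfies \eqref{small2} and \eqref{nondeg}.

Inverting $U_\infty$ in the variable $y$, we obtain a solution of \eqref{P} on the epigraph of the globally Lipschitz function $\varphi_\infty=U_\infty(0,\cdot)$. By \eqref{nondeg} and the definition of $\kappa_0$, $\varphi_\infty$ is not affine. Hence the boundary of the epigraph is not totally geodesic, and the solution is not standard.
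\end{proof}

\section{Bounded graphs in dimension three}

\begin{proof}[Proof of Theorem \ref{teo_bcn}]
Let $K=\R^3\setminus\Omega$, and extend $u$ by zero on $K$. After a dilation of the graph, we may assume that $\sup u=2c$. The function $w=2c-u$ is $c$-Lipschitz, has infimum zero, and solves
\[
-\diver\Big(\frac{Dw}{\sqrt{1+|Du|^2}}\Big)=\mu\quad\text{on }\R^3,\qquad\mu=\sin\gamma\ \mathcal H^2|_{\partial\Omega}.
\]
We regard this as a linear elliptic equation. By the Riesz decomposition and the Liouville theorem, $w$ is the Green potential of $\mu$. The Green function is comparable to $|x-y|^{-1}$, \cite{lsw}. In particular, $\int(1+|y|)^{-1}\di\mu<\infty$. If $x\in K$, then $w\ge c$ on $B_1(x)$, and averaging over this ball gives
\begin{equation}\label{wiener}
c\le C\int\frac{\di\mu(y)}{1+|x-y|}.
\end{equation}

Suppose that $K$ is unbounded. Being connected, it contains a point $x_j$ with $|x_j|=j$ for each large integer $j$. For $j\ge n$ and $t\ge0$ we have $n+t\le2j+|j-t|$, and so
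\[
\sum_{j=n}^{n^2}\frac{n+t}{j\,(1+|j-t|)}\le\sum_{j=n}^{n^2}\Big(\frac2{1+|j-t|}+\frac1j\Big)\le C\log n .
\]
Evaluate \eqref{wiener} at $x_j$, divide by $j$, and sum over $n\le j\le n^2$. We obtain
\[
c\log n\le C\log n\int\frac{\di\mu(y)}{n+|y|}.
\]
The last integral tends to zero as $n\to\infty$, a contradiction.

Thus $K$ is compact, and $w\to0$ at infinity. By interior estimates, also $Dw\to0$. So $w$ solves the minimal surface equation on a connected exterior domain, with $0<w<2c$, with constant Dirichlet and Neumann data, and with decay at infinity. In this situation, the moving plane theorem of W.~Reichel \cite{reichel} (see also \cite{sirakov}) states that $K$ is a ball and $w$ is radial.
\end{proof}

\end{document}
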